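# Bounded turning circles are weak quasicircles: a proof by trisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that a metric Jordan curve is bounded turning if and only if it is a weakly quasisymmetric image of the circle. We give a short, self-contained proof. The parametrization comes from iterating one rule: cut an arc into three pieces so that each outer piece has exactly one third of its diameter.

## 1. The theorem and its history

We write $|u-v|$ for distance in a metric space. The circle is $S^1=\mathbb R/\mathbb Z$ with its arc-length metric.

A metric Jordan curve $\Gamma$ is *$C$-bounded turning* if any two distinct points $u,v\in\Gamma$ are the endpoints of a subarc of diameter at most $C|u-v|$. A homeomorphism $\varphi$ is *$H$-weakly quasisymmetric* if
$$
|x-y|\le |x-z|\quad\Longrightarrow\quad |\varphi(x)-\varphi(y)|\le H\,|\varphi(x)-\varphi(z)|.
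$$

**Theorem.** *Let $\Gamma$ be a metric Jordan curve.*

*(a) If $\Gamma$ is $C$-bounded turning, then there is a $108C$-weakly quasisymmetric homeomorphism $\varphi\colon S^1\to\Gamma$.*

*(b) If there is an $H$-weakly quasisymmetric homeomorphism $\varphi\colon S^1\to\Gamma$, then $\Gamma$ is $2H$-bounded turning.*

*The same holds for metric Jordan arcs, with $[0,1]$ in place of $S^1$.*

**Previous results.** Ahlfors [1] characterized planar quasicircles by the bounded turning condition. Tukia and Väisälä [8] showed that a metric Jordan curve is a quasisymmetric image of the circle if and only if it is bounded turning and doubling.

The theorem above has no doubling hypothesis. Apart from the constant in (a), it is due to Meyer [7, Theorem 1.1 and Corollary 1.2], who answered a question of Herron. His proof gives $H=2^{22}$ when $C=1$. It is the only proof of the full statement that I know of. Related work of Herron and Meyer [5] and of Freeman [4] quotes the theorem from [7].

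**What is new.** The contribution is a simpler proof of (a), which also lowers $2^{22}$ to $108$. It uses only the triangle inequality, the intermediate value theorem and uniform continuity. Section 2 contains the whole proof and relies on none of the references. Section 3 compares it with Meyer's proof and credits the ideas behind it.

## 2. Proof

Choose any homeomorphism $S^1\to\Gamma$ and regard it as a $1$-periodic, uniformly continuous map $\gamma\colon\mathbb R\to\Gamma$. Define the *size* of a compact interval $I$ by
$$
d(I)=\operatorname{diam}\gamma(I).
$$
Size is monotone under inclusion, positive on nondegenerate intervals, and continuous in the endpoints. By the triangle inequality, $d(I\cup J)\le d(I)+d(J)$ whenever $I$ and $J$ meet.

### Step 1. Trisect

Let $I=[a,b]$ with $a<b$. By the intermediate value theorem, there are $p,q\in(a,b)$ with
$$
d([a,p])=d([q,b])=\tfrac13 d(I). \tag{1}
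$$
We have $p<q$, since otherwise $d(I)\le\frac23 d(I)$. Call $[a,p]$, $[p,q]$ and $[q,b]$ the *children* of $I$. Since $d(I)\le \frac23d(I)+d([p,q])$, every child $I'$ of $I$ satisfies
$$
\tfrac13 d(I)\le d(I')\le d(I). \tag{2}
$$

The *cells of level $0$* are the intervals $[k,k+1]$, $k\in\mathbb Z$. The *cells of level $n+1$* are the children of the cells of level $n$, with the same choices made in every period. We claim:
$$
\text{the sizes of adjacent cells of the same level differ by a factor of at most }3. \tag{3}
$$
At level $0$ all sizes are equal. Consider two adjacent cells of level $n+1$. If they have the same parent, (2) applies. Otherwise they are outer children of adjacent parents, so by (1) their sizes have the same ratio as those of their parents. This proves (3) by induction.

### Step 2. Reparametrize

*The endpoints of the cells are dense in $\mathbb R$.* If not, some nondegenerate interval $U$ lies in nested cells $I_0\supset I_1\supset\cdots$, one of each level. Let $J_n$ be a child of $I_n$ other than $I_{n+1}$. The $J_n$ lie in $I_0$ and have disjoint interiors, so their lengths tend to $0$. By uniform continuity, $d(J_n)\to0$. But (2) gives $d(J_n)\ge \frac13 d(U)>0$, a contradiction.

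List the endpoints of the cells of level $n$ in increasing order as $(e_{n,k})_{k\in\mathbb Z}$, with $e_{n,0}=0$. Since $e_{n+1,3k}=e_{n,k}$, the formula
$$
h(k3^{-n})=e_{n,k}
$$
defines an increasing bijection between two dense subsets of $\mathbb R$. It therefore extends to an increasing homeomorphism $h$ of $\mathbb R$, and $h(x+1)=h(x)+1$. Hence $f=\gamma\circ h$ induces a homeomorphism $\varphi\colon S^1\to\Gamma$.

Put $D(I)=\operatorname{diam}f(I)=d(h(I))$. The map $h$ takes the triadic intervals $[k3^{-n},(k+1)3^{-n}]$, in order, onto the cells of level $n$. So (2) and (3) hold for triadic intervals, with $D$ in place of $d$.

### Step 3. Estimate

Take three points of $S^1$ with $|x-y|\le|x-z|=t$. We may assume $0<t\le\frac12$. Represent $x$ and $y$ by real numbers with $y\in[x-t,x+t]$. Choose $n\ge0$ with
$$
3^{-n-1}<t\le 3^{-n},
$$
and let $P$ be a triadic interval of length $3^{-n}$ containing $x$.

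Let $J$ be either $[x-t,x]$ or $[x,x+t]$. Then $J\subset P\cup P'$, where $P'$ is a triadic interval of length $3^{-n}$ adjacent to $P$. Also, $J$ contains a triadic interval of length $3^{-n-2}$, which is a grandchild of $P$ or of $P'$. By (2) and (3),
$$
\tfrac1{27}D(P)\le D(J)\le 4D(P). \tag{4}
$$

Both arcs of $S^1$ between $x$ and $z$ have length at least $t$, so each contains the projection of $[x-t,x]$ or of $[x,x+t]$. By the lower bound in (4), both arcs of $\Gamma$ between $\varphi(x)$ and $\varphi(z)$ have diameter at least $D(P)/27$. Bounded turning thus gives $D(P)\le 27C\,|\varphi(x)-\varphi(z)|$. By the upper bound in (4),
$$
|\varphi(x)-\varphi(y)|\le 4D(P)\le 108\,C\,|\varphi(x)-\varphi(z)|.
$$
This proves (a).

### The converse

Let $\varphi$ be $H$-weakly quasisymmetric and let $x\ne z$. Every point $y$ on a shortest arc from $x$ to $z$ satisfies $|x-y|\le|x-z|$. The image of this arc therefore lies within distance $H|\varphi(x)-\varphi(z)|$ of $\varphi(x)$, so its diameter is at most $2H|\varphi(x)-\varphi(z)|$. This proves (b).

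### Arcs

For a Jordan arc $\Gamma$, start with a homeomorphism $\gamma\colon[0,1]\to\Gamma$ and the single cell $[0,1]$ of level $0$. Steps 1 and 2 give $\varphi=\gamma\circ h$ on $[0,1]$. In Step 3 we now have $0<t\le1$. The upper bound in (4) holds for the interval between $x$ and $y$, and the lower bound holds for the interval between $x$ and $z$. These give the same final inequality. The proof of (b) is unchanged. $\qquad\blacksquare$

## 3. Comparison and credits

**What has been removed.** Meyer first passes to a bi-Lipschitz equivalent $1$-bounded turning metric. He then arranges that *all* arcs of a given level have comparable diameters. Without doubling, an arc may then have arbitrarily many children. The circle therefore needs a specially designed, nonuniform subdivision, whose geometry has to be analyzed in turn.

Here only *adjacent* arcs need to be comparable, and three children always suffice. The two proofs correspond as follows.

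| Meyer's proof [7] | This proof |
|---|---|
| Change of metric (Lemma 2.1) | Not needed |
| Division into $N$ arcs of equal diameter, by perturbation, minimization and a limit (Lemma 2.2) | The intermediate value theorem, giving (1) |
| Choice of the number of pieces to make diameters globally comparable (Lemmas 3.1, 3.2) | Always three pieces, and the induction for (3) |
| Nonuniform subdivision of the circle, with even and odd cases (Lemma 4.1) | The ordinary triadic intervals |
| Construction of the homeomorphism (Section 5) | Step 2 |
| Four-case covering lemma, comparison of levels, and final estimate (Lemmas 6.1, 7.1, Section 8) | Step 3 |

**Why doubling is not needed.** A middle child may have the same size as its parent, and this may continue for many levels. The estimate (4) does not require sizes to decay at any particular rate. Shrinking is needed only to obtain a homeomorphism, and Step 2 gets it from uniform continuity.

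**Credits.**

- Building a parametrization by matching nested subdivisions is the scheme of both [8] and [7]. The argument for (b) is the one in [7].
- Comparing neighboring pieces is a standard way to verify quasisymmetry. Bonk and Meyer [2] give a general framework for it.
- Rule (1) is an analogue, for diameters, of a familiar device for constructing doubling measures. If the outer children always receive the same fixed fraction of the mass, then ratios across old division points never change. That construction goes back essentially to Kahane [6]; see also [3, Section 1].
- The uniform continuity observation in Step 2 also appears in [5, Section 2.1]. The model curves of that paper likewise allow a child to be as large as its parent.
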